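# Majorization inequalities for permanents of positive semidefinite matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a Hermitian positive semidefinite matrix of order $n$. We consider the permanental analogue of the Barrett–Johnson inequalities for averaged products of principal minors. The problem has a continuous form and a discrete form.

The continuous form is solved completely. The matrix function $\sum_\sigma\chi_\omega(\sigma)\prod_i a_{i,\sigma(i)}$, where $\chi_\omega$ is an extreme character of the infinite symmetric group, increases with the Thoma parameter $\omega$ in the dominance order. In particular, the bunching probability of identically prepared bosons is a Schur convex function of the spectrum of their internal state, for every interferometer.

The discrete form is solved in part. Let $H_q$ be the average of $\operatorname{per}A[S]\operatorname{per}A[S^c]$ over the $q$-subsets $S$. We prove that $H_q\le H_j$ for $j\le q\le n/2$ whenever $2j+\min(q,\operatorname{rk}A)\le n$. Lieb's inequality gives the case $j=0$. The same method bounds a family of immanants by averaged products of permanents.

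## Introduction

Lieb [9] proved that $\operatorname{per}A[S]\operatorname{per}A[S^c]\le\operatorname{per}A$ for positive semidefinite $A$. Hence the average $H_\lambda(A)$ of products of principal permanents of sizes $\lambda_1,\lambda_2,\dots$ increases when two parts of $\lambda$ are merged. For determinants much more is true: the corresponding averages are monotone in the dominance order. This is the theorem of Barrett and Johnson [1]; see [2] for Hermitian and [14] for totally nonnegative matrices. The proof in [2] rests on real-rootedness, a tool that is not available for permanents.

One can ask for a permanental version in two forms.

**(a)** Is $H_\lambda(A)\le H_\mu(A)$ whenever $\mu$ dominates $\lambda$?

**(b)** Is the polynomial $\sum_\lambda\frac{n!}{\lambda_1!\lambda_2!\cdots}H_\lambda(A)\,m_\lambda(\alpha)$ Schur convex for $\alpha_i\ge0$?

The polynomial in (b) is the generalized bunching probability of quantum optics. Geller and Knill [5] proved its Schur convexity after averaging over a Haar random interferometer. We prove it with no averaging, and on the whole Thoma simplex. The argument is short: a partial fraction identity turns a difference of two derivatives into the trace of a product of positive matrices.

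Question (a) is harder, and we do not settle it in full. Its case $n=4$ reduces to an inequality of James [6]. We prove asymptotically five sixths of the comparisons between two-part partitions, and all comparisons for matrices of rank at most two. The first comparison left open is that of $(3,3)$ with $(4,2)$. The argument passes from a Young diagram to its complement in a rectangle, and uses the fact that $q$ vectors span at most $q$ dimensions.

Positivity of traces of products of marginals goes back to Lieb. It was developed for immanants by Pate [13]; see also [8]. Sra [15] recently gave a computer-assisted proof that the permanent dominates every normalized immanant. That theorem does not compare the intermediate averages considered here, and we do not use it.

Section 1 fixes the notation. In Section 2 we show that certain matrix power series have positive coefficients. Section 3 contains the first main result, Theorem 3.1, which answers (b). In Sections 4 and 5 we study an operator whose eigenvalues are products of contents, and bound it on product vectors. The second main result, Theorem 6.1, is proved in Section 6. Section 7 treats immanants and shows where the method stops.

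## 1. Averaged permanents and Thoma characters

This Section introduces the matrix functions to be compared. Throughout, $A=(a_{ij})$ is Hermitian positive semidefinite of order $n$. We write $a_{ij}=v_i^*v_j$, where the vectors $v_i$ lie in a finite-dimensional Hilbert space $E$. The principal submatrix on a set $S$ is $A[S]$, and the empty permanent and determinant equal $1$. We put $[t]_q=t(t-1)\cdots(t-q+1)$ and $(u)_q=u(u+1)\cdots(u+q-1)$.

**(1.1) Definition.** For $\lambda\vdash n$, let $H_\lambda(A)$ be the average of $\prod_i\operatorname{per}A[S_i]$ over the ordered partitions $(S_1,S_2,\dots)$ of $\{1,\dots,n\}$ with $|S_i|=\lambda_i$. For $q\le n/2$ we write $H_q=H_{(n-q,q)}(A)$.

Let $\chi^\lambda$ be the irreducible character of $\mathfrak S_n$ of shape $\lambda$, and let $f^\lambda$ be its degree. The *normalized immanant* is
$$d_\lambda(A)=\frac1{f^\lambda}\sum_{\sigma\in\mathfrak S_n}\chi^\lambda(\sigma)\prod_i a_{i,\sigma(i)}.$$
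The group $\mathfrak S_n$ permutes the tensor positions, or *slots*, of $E^{\otimes n}$. Let $E_\lambda$ be the isotypic projection, and put $v=v_1\otimes\dots\otimes v_n$. Then $\langle v,E_\lambda v\rangle=(f^\lambda)^2d_\lambda(A)/n!$. The average of the conjugates of $z\in\mathbb C[\mathfrak S_n]$ is $\sum_\lambda\chi^\lambda(z)E_\lambda/f^\lambda$, so
$$\frac1{n!}\sum_{\sigma}\langle\sigma v,z\sigma v\rangle=\frac1{n!}\sum_{\lambda\vdash n}\chi^\lambda(z)\,f^\lambda d_\lambda(A).\tag{1.2}$$

**(1.3) Definition.** The *Thoma simplex* consists of the triples $\omega=(\alpha,\beta,\gamma)$, where $\alpha$ and $\beta$ are nonincreasing nonnegative sequences, $\gamma\ge0$, and $\sum\alpha_i+\sum\beta_i+\gamma=1$. Put $p_1=1$ and
$$p_k=\sum_i\alpha_i^k+(-1)^{k-1}\sum_i\beta_i^k,\qquad k\ge2.$$
Let $\chi_\omega(\sigma)$ be the product of the numbers $p_{|c|}$ over the cycles $c$ of $\sigma$, and set
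$$\Phi_\omega(A)=\sum_{\sigma\in\mathfrak S_n}\chi_\omega(\sigma)\prod_ia_{i,\sigma(i)}.$$
We write $\omega\preceq\omega'$ if, for every $k$,
$$\alpha_1+\dots+\alpha_k\le\alpha'_1+\dots+\alpha'_k,\qquad \beta_1+\dots+\beta_k\ge\beta'_1+\dots+\beta'_k .$$

The functions $\chi_\omega$ are the extreme characters of $\mathfrak S_\infty$ [16]. The points $\alpha_1=1$, $\gamma=1$ and $\beta_1=1$ give the permanent, the product of the diagonal entries and the determinant.

If $\sum\alpha_i=1$, then $\chi_\omega(\sigma)$ is the probability that a random colouring with colour distribution $\alpha$ is constant on the cycles of $\sigma$. In this case $\Phi_\omega(A)$ is the polynomial in question (b).

Ordinary immanants are not monotone in the dominance order; see [3] for the problem of ordering them. For example, the direct sum of two all-ones matrices of order two has $d_{(2,2)}=2$ and $d_{(3,1)}=4/3$. We shall see that this defect disappears on the Thoma simplex.

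## 2. Matrix series with positive coefficients

Here we encode $\Phi_\omega$ in a generating function and prove the positivity statement on which Section 3 depends.

We work over the ring $\mathbb C[t_1,\dots,t_n]/(t_1^2,\dots,t_n^2)$, with the basis $t_S=\prod_{i\in S}t_i$. Put $X=\sum_it_iv_iv_i^*$. This matrix is nilpotent, so all series below are finite. Call a scalar or a matrix over this ring *positive* if the coefficient of every $t_S$ is nonnegative or positive semidefinite, respectively. Products of positive scalars are positive. If $M$ and $M'$ are positive matrices, then $\operatorname{tr}(MM')$ is a positive scalar.

The coefficient of $t_S$ in $\operatorname{tr}X^k/k$ is zero unless $|S|=k$. In that case it is the sum of $\prod_{i\in S}a_{i,c(i)}$ over the cyclic permutations $c$ of $S$. Therefore
$$\sum_St_S\,\Phi_\omega(A[S])=\exp\sum_{k\ge1}\frac{p_k}{k}\operatorname{tr}X^k=e^{\gamma\operatorname{tr}X}\prod_i\frac{\det(1+\beta_iX)}{\det(1-\alpha_iX)}.\tag{2.1}$$

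For real $x$, define
$$D_x=\begin{cases}\det(1-xX)^{-1},&x\ge0,\\ \det(1-xX),&x\le0,\end{cases}\qquad\qquad M_x=D_x\,\frac{X}{1-xX}.$$

**(2.2) Lemma.** *For every real $x$, both $D_x$ and $M_x$ are positive.*

*Proof.* For $x=0$ we have $D_0=1$ and $M_0=X$. In general, the expansion by cycles shows that the coefficient of $t_S$ in $D_x$ is $x^{|S|}\operatorname{per}A[S]$ for $x>0$, and $|x|^{|S|}\det A[S]$ for $x<0$. Thus $D_x$ is positive.

Take any $u\in E$ and adjoin it to the list of vectors with the label $0$. Keep the letter $A$ for the enlarged Gram matrix. This replaces $X$ by $X+t_0uu^*$. Since $t_0^2=0$, the series $D_x$ becomes
$$D_x\bigl(1+|x|\,t_0\,u^*(1-xX)^{-1}u\bigr)=D_x+|x|\,t_0\bigl(\|u\|^2D_x+x\,u^*M_xu\bigr).$$
Compare the coefficients of $t_0t_S$. The coefficient of $t_S$ in $u^*M_xu$ equals
$$x^{|S|-1}\bigl(\operatorname{per}A[S\cup0]-\|u\|^2\operatorname{per}A[S]\bigr)\qquad\text{for }x>0,$$
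and
$$|x|^{|S|-1}\bigl(\|u\|^2\det A[S]-\det A[S\cup0]\bigr)\qquad\text{for }x<0.$$
The first expression is nonnegative by Lieb's inequality. (This case, with one block of size one, is due to Marcus [10].) The second is nonnegative by Fischer's inequality $\det A[S\cup0]\le a_{00}\det A[S]$. Since $u$ is arbitrary, $M_x$ is positive. $\square$

## 3. Monotonicity on the Thoma simplex

We now answer question (b).

**(3.1) Theorem.** *If $\omega\preceq\omega'$, then $\Phi_\omega(A)\le\Phi_{\omega'}(A)$ for every Hermitian positive semidefinite matrix $A$.*

*Proof.* Suppose first that only finitely many $\alpha_i$ and $\beta_i$ are nonzero. Denote the right hand side of (2.1) by $F$, and regard it as a function of independent nonnegative variables $\alpha_1,\dots,\alpha_r,\beta_1,\dots,\beta_r,\gamma$. Assign a *position* to each variable:
$$x(\alpha_i)=\alpha_i,\qquad x(\gamma)=0,\qquad x(\beta_i)=-\beta_i .$$
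Then $F=e^{\gamma\operatorname{tr}X}\prod_\xi D_{x(\xi)}$, where $\xi$ runs over the variables, and
$$\frac{\partial F}{\partial\xi}=F\operatorname{tr}\frac X{1-x(\xi)X}.$$

Let $\xi,\xi'$ be two different variables, with positions $x,x'$. We have
$$\frac X{1-xX}-\frac X{1-x'X}=(x-x')\,\frac X{1-xX}\cdot\frac X{1-x'X},$$
and hence
$$\frac{\partial F}{\partial\xi}-\frac{\partial F}{\partial\xi'}=(x-x')\,\operatorname{tr}(M_xM_{x'})\;e^{\gamma\operatorname{tr}X}\prod_{\eta\ne\xi,\xi'}D_{x(\eta)}.\tag{3.2}$$
By Lemma 2.2, the multiplier of $x-x'$ is positive. Take the coefficient of $t_1\cdots t_n$. We find that moving mass from one variable to another with a larger position does not decrease $\Phi_\omega(A)$.

Now eliminate $\gamma$ by the relation $\gamma=1-\sum\alpha_i-\sum\beta_i$. Formula (3.2) and the Schur–Ostrowski criterion show that $\Phi$ is nondecreasing and Schur convex in $\alpha$. They also show that it is nonincreasing and Schur concave in $\beta$.

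If $\alpha$ is weakly majorized by $\alpha'$, there is a vector that exceeds $\alpha$ coordinatewise and is majorized by $\alpha'$ [11, Chapter 5]. The same applies to $\beta'$ and $\beta$. The intermediate vectors have the same sums as $\alpha'$ and $\beta$, respectively, so $\gamma$ stays nonnegative in both steps of the chain
$$\Phi(\alpha,\beta)\le\Phi(\alpha,\beta')\le\Phi(\alpha',\beta').$$

In the general case, truncate all four sequences after $r$ terms. This preserves the relation $\preceq$, and every $p_k$ converges as $r\to\infty$. $\square$

**(3.3) Corollary.** *Let $\rho$ be a density matrix. The function*
$$\sum_{\sigma\in\mathfrak S_n}\operatorname{tr}(\sigma\rho^{\otimes n})\prod_ia_{i,\sigma(i)}$$
*is Schur convex in the spectrum of $\rho$.*

*Proof.* If $\alpha$ is the spectrum, then $\operatorname{tr}(\sigma\rho^{\otimes n})=\chi_{(\alpha,0,0)}(\sigma)$. $\square$

This sum is the probability that $n$ bosons, entering distinct ports with the internal state $\rho^{\otimes n}$, all leave through a given set of ports. The matrix $A$ is determined by the interferometer and by that set; see [5].

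**(3.4) Corollary.** *For a nonzero integer $m$, put $\Phi_m=\sum_\sigma m^{c(\sigma)-n}\prod_ia_{i,\sigma(i)}$, where $c(\sigma)$ is the number of cycles. Then*
$$\det A=\Phi_{-1}\le\Phi_{-2}\le\dots\le\prod_ia_{ii}\le\dots\le\Phi_3\le\Phi_2\le\Phi_1=\operatorname{per}A .$$

*Proof.* Let $\alpha$ (for $m>0$) or $\beta$ (for $m<0$) consist of $|m|$ entries equal to $1/|m|$. $\square$

The left half of this chain also follows from the Barrett–Johnson inequalities. For the comparison of each term with the diagonal product, see [4].

## 4. Contents and complementary diagrams

The discrete problem requires a different tool, which we set up in this Section. The operator below is the fused Yang $R$-matrix, and Lemma 4.4 is its crossing symmetry. Both are standard [7], [12], but we include proofs.

Let $V$ be a finite-dimensional unitary representation of the unitary group of $E$, and let $\pi$ be the associated representation of $\mathfrak{gl}(E)$. Let $e_{xy}$ be the matrix units of an orthonormal basis of $E$. On $V\otimes E^{\otimes q}$ put
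$$X_i=\sum_{x,y}\pi(e_{xy})\otimes e_{yx}^{(i)},\qquad i=1,\dots,q,$$
where $e_{yx}^{(i)}$ acts in the $i$-th slot of $E^{\otimes q}$. Let $\Pi$ be the orthogonal projection onto $V\otimes S^qE$.

**(4.1) Definition.** The operator $R_V(u)$ on $V\otimes S^qE$ is
$$R_V(u)=\Pi\,(u+X_1)(u+1+X_2)\cdots(u+q-1+X_q)\,\Pi .$$
For $a\in V$ and $b\in S^qE$, we abbreviate $\langle a\otimes b,R_V(u)\,a\otimes b\rangle$ to $\langle R_V(u)\rangle_{a,b}$.

Let $V_\kappa$ be the irreducible polynomial representation of shape $\kappa$, and write $R_\kappa$ for the corresponding operator. By Pieri's rule, $V_\kappa\otimes S^qE$ is the orthogonal sum of the $V_\Theta$ such that $\Theta/\kappa$ is a horizontal strip of $q$ boxes and $\Theta$ has at most $\dim E$ rows. The *content* of the box in row $i$ and column $j$ is $j-i$.

**(4.2) Lemma.** *On the summand $V_\Theta$, the operator $R_\kappa(u)$ is the scalar $\prod_{s\in\Theta/\kappa}(u+c(s))$, where $c(s)$ is the content of the box $s$.*

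*Proof.* Realize $V_\kappa$ in $E^{\otimes m}$, where $m=|\kappa|$. Call these $m$ slots *old* and the other $q$ slots *new*. Then $X_i$ is the sum of the transpositions of the $i$-th new slot with the old slots.

Let $J_k=\sum_{l<k}(l,k)$ be the Jucys–Murphy elements. On tensors that are symmetric in the first $i$ new slots, $J_{m+i}$ acts as $X_i+i-1$, and the result is symmetric in the first $i-1$ new slots. Applying the factors in the order $i=q,\dots,1$, we obtain
$$R_\kappa(u)=\Pi\prod_{i=1}^q(u+J_{m+i})\,\Pi.\tag{4.3}$$
The element $\prod_{k\le m+q}(u+J_k)$ is central, and acts on the isotypic component of $\Theta$ by $\prod_{s\in\Theta}(u+c(s))$. Dividing by the same expression for $\kappa$ proves the claim for generic $u$, and hence for all $u$. $\square$

**(4.4) Lemma.** *Let $\dim E=N$ and $\kappa_1\le p$. Let $\kappa^*=(p-\kappa_N,\dots,p-\kappa_1)$ be the complement of $\kappa$ in the $N\times p$ rectangle. There is an antilinear isometry $a\mapsto\bar a$ from $V_\kappa$ to $V_{\kappa^*}$ such that*
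$$\langle R_\kappa(u)\rangle_{a,b}=(-1)^q\,\langle R_{\kappa^*}(1-p-q-u)\rangle_{\bar a,b}.$$

*Proof.* Fix an orthonormal basis of $V_\kappa$, and let the bar denote complex conjugation of coordinates. Then $\langle a,Ma\rangle=\langle\bar a,M^T\bar a\rangle$ for every operator $M$. The representation $V_{\kappa^*}$ is the dual of $V_\kappa$ twisted by $\det^p$. Thus it is given by $\pi^*(e_{xy})=p\,\delta_{xy}-\pi(e_{xy})^T$.

Transposition in the first tensor factor therefore turns $X_i$ into $p-X_i^*$, where $X_i^*$ is built from $\pi^*$. It also reverses the order of the factors in Definition 4.1, because operators in different new slots commute. Since $b$ is symmetric, we may renumber the new slots in the reverse order. The $i$-th factor then becomes
$$u+q-i+p-X_i^*=-\bigl((1-p-q-u)+(i-1)+X_i^*\bigr),$$
as required. $\square$

## 5. A bound on product vectors

The operator $R_V(-t)$ can have eigenvalues larger than $[t]_q$ in modulus. We show that they cannot be seen on a product vector whose second factor lies over a subspace of small dimension.

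**(5.1) Proposition.** *Let $V$ be a polynomial representation all of whose weights have coordinates at most $p$. Let $a\in V$ and $b\in S^qL$, where $L\subset E$ has dimension at most $N$. If an integer $t$ satisfies*
$$t\ge q,\qquad 2t\ge p+q+N-2,$$
*then*
$$\bigl|\langle R_V(-t)\rangle_{a,b}\bigr|\le[t]_q\,\|a\|^2\|b\|^2 .$$

*Proof.* We may assume that $\dim L=N\ge1$. Choose the basis of $E$ to extend a basis of $L$. Each term in the expansion of $R_V$ has at most one matrix unit in each new slot. Hence only the matrix units of $\mathfrak{gl}(L)$ contribute to $\langle R_V(-t)\rangle_{a,b}$, and we may replace $E$ by $L$.

The operator respects an orthogonal decomposition of $V$ into irreducibles. So it is enough to treat $V=V_\kappa$ with $\kappa_1\le p$. By Lemmas 4.2 and 4.4, it remains to prove that
$$\prod_{s\in\Theta/\kappa^*}\bigl|\,t+1-p-q+c(s)\bigr|\le[t]_q\tag{5.2}$$
for every horizontal strip $\Theta/\kappa^*$ of $q$ boxes in at most $N$ rows.

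Suppose that $k$ boxes of the strip lie in the first $p$ columns. Since $\kappa_1^*\le p$, the other $q-k$ boxes lie in the first row, and their contents are $p,\dots,p+q-k-1$. They contribute
$$(t-q+1)\cdots(t-k)=[t-k]_{q-k}$$
to the product.

The first $k$ boxes have distinct contents between $1-N$ and $p-1$. Their factors $t+1-p-q+c(s)$ are therefore distinct integers between $t+2-p-q-N\ge-t$ and $t-q$. Those of modulus greater than $t-q$ are negative, so they have distinct moduli. It follows that the $i$-th largest modulus is at most $t-i+1$, for $1\le i\le k$. These boxes contribute at most $[t]_k$, which proves (5.2). $\square$

## 6. Averaged products of two permanents

We apply Proposition 5.1 to question (a).

**(6.1) Theorem.** *Let $0\le j\le q\le n/2$. If*
$$2j+\min(q,\operatorname{rk}A)\le n,$$
*then $H_q\le H_j$.*

*Proof.* Fix $j$ and use induction on $q$, the case $q=j$ being trivial. Let $q>j$, and put
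$$p=n-q,\qquad t=n-j-1,\qquad N=\min(q,\operatorname{rk}A).$$
Then $t\ge p\ge q$, and the hypothesis says that $2t\ge p+q+N-2$.

For a $q$-subset $S$, define the symmetrized tensors
$$a_S=\sqrt{p!}\;\operatorname{Sym}\bigotimes_{i\notin S}v_i,\qquad b_S=\sqrt{q!}\;\operatorname{Sym}\bigotimes_{i\in S}v_i,$$
where $\operatorname{Sym}$ is the orthogonal projection. Their squared norms are $\operatorname{per}A[S^c]$ and $\operatorname{per}A[S]$. The vectors in $b_S$ span a space of dimension at most $N$.

Write $E_i$, $f_i$, $d_i$ for the projection, degree and immanant of the shape $(n-i,i)$. For $i\le q$, this representation has a one-dimensional space of $\mathfrak S_p\times\mathfrak S_q$-invariants. Thus (1.2) gives
$$\sum_{|S|=q}\|E_i(a_S\otimes b_S)\|^2=f_id_i,\qquad0\le i\le q.\tag{6.2}$$
Summing over $i$, we see that $h_q:=\binom nqH_q$ equals $\sum_{i\le q}f_id_i$. The same holds with any smaller index in place of $q$. Hence $f_id_i=h_i-h_{i-1}$, where $h_{-1}=0$.

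By Lemma 4.2, the operator $(-1)^qR_{(p)}(-t)$ acts on the summand of shape $(n-i,i)$ by
$$g_i=[t-p]_{q-i}\,[t+1]_i .$$
Since $t-p=q-j-1$, we have $g_i=0$ for $i\le j$ and $g_i>0$ for $j<i\le q$. Moreover,
$$\frac{g_{i+1}}{g_i}=\frac{n-j-i}{i-j}>1,\qquad j<i<q .$$

Sum the inequality of Proposition 5.1 over $S$ and use (6.2). This gives
$$\sum_{i=0}^qg_i\,(h_i-h_{i-1})\le[t]_q\,h_q .$$
After summation by parts, it becomes
$$\bigl([t+1]_q-[t]_q\bigr)\binom nqH_q\le\sum_{i=j}^{q-1}(g_{i+1}-g_i)\binom niH_i.\tag{6.3}$$
All the coefficients in (6.3) are positive.

To compare their totals, repeat the computation for the identity matrix. In that case $a_S$ is annihilated by $\mathfrak{gl}(L)$, where $L$ is the span of the vectors in $b_S$. Consequently
$$(-1)^q\langle R_{(p)}(-t)\rangle_{a_S,b_S}=[t]_q ,$$
and (6.3) is an equality with every $H_i$ equal to $1$. Thus the coefficients on the two sides of (6.3) have the same total.

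We have shown that $H_q$ is at most a convex combination of $H_j,\dots,H_{q-1}$. Each pair $(j,i)$ with $j\le i<q$ satisfies the hypothesis of the Theorem. So each of these terms is at most $H_j$, by induction. $\square$

With no assumption on the rank, the Theorem gives
$$H_0\ge H_1\ge\dots\ge H_{\lfloor(n+2)/3\rfloor}\qquad(n\ge2).$$
It also gives $H_q\le H_j$ for all $j\le n/4$ and $j\le q\le n/2$. After division by $n$, the pairs $(j,q)$ left open lie in the triangle with vertices $(\frac13,\frac13)$, $(\frac14,\frac12)$, $(\frac12,\frac12)$. This triangle has one sixth of the area of the region $0\le j\le q\le\frac12$.

**(6.4) Corollary.** *Suppose that $\mu$ is obtained from $\lambda$ by replacing two parts $p\ge q$ with $p+q-j$ and $j$, where $0\le j<q$. If $2j\le p$, or if $2j+\operatorname{rk}A\le p+q$, then $H_\lambda(A)\le H_\mu(A)$. In particular, the answer to question (a) is positive when $\operatorname{rk}A\le2$, and when $n\le5$.*

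*Proof.* Fix the blocks belonging to the other parts. Their permanents are nonnegative, so we can apply Theorem 6.1 to the principal submatrix on the remaining $p+q$ indices and then average.

The dominance order is generated by the replacements with $j=q-1$. These satisfy the second condition if $\operatorname{rk}A\le2$. If $n\le5$, then $q\le2$, and they satisfy the first. $\square$

## 7. Splitting off the last row of an immanant

For a shape with two rows, the inequality $H_q\le H_{q-1}$ is equivalent to $d_{(n-q,q)}\le H_q$. In this Section we extend the latter inequality to any number of rows. We need the following expansion, which appears as formula (2.4) in [15].

Suppose that $V$ is a subrepresentation of $E^{\otimes m}$. For a $k$-set $K$ of old slots, let $s_K$ be a permutation that exchanges the slots of $K$ with $k$ new slots. The operator $\Pi s_K\Pi$ does not depend on the choices made.

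**(7.1) Lemma.** *We have*
$$R_V(u)=\sum_{k=0}^q[q]_k\,(u+k)_{q-k}\sum_{|K|=k}\Pi s_K\Pi .$$

*Proof.* Formula (4.3) holds for any such $V$. Its product of Jucys–Murphy factors is the sum of all permutations in which no cycle contains two old slots. Each cycle without an old slot has weight $u$.

If such a permutation moves exactly the old slots in $K$, its compression by $\Pi$ is $\Pi s_K\Pi$. Each slot of $K$ is followed in its cycle by a nonempty list of new slots. Hence the total weight of these permutations is $q!$ times the coefficient of $z^q$ in
$$\Bigl(\frac z{1-z}\Bigr)^k(1-z)^{-u}.$$
This equals $[q]_k(u+k)_{q-k}$. $\square$

**(7.2) Theorem.** *Let $\lambda\vdash n$ have last two rows of lengths $p\ge q\ge1$, and let $\mu$ be $\lambda$ with its last row removed. If $p-q\ge\min(q,\operatorname{rk}A)-2$, then*
$$d_\lambda(A)\le\binom nq^{-1}\sum_{|S|=q}d_\mu(A[S^c])\operatorname{per}A[S].$$

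*Proof.* Identify the slots with the boxes of a shape $\nu$. Let $P_\nu$ and $Q_\nu$ be the orthogonal projections that symmetrize its rows and antisymmetrize its columns. Put $c_\nu=\prod_i\nu_i!\prod_j\nu'_j!$.

The Young symmetrizer $c_\nu Q_\nu P_\nu$ has trace $|\nu|!/f^\nu$ in the representation of shape $\nu$, and vanishes in all the others. By (1.2), $d_\nu$ is the average of $c_\nu\|Q_\nu P_\nu v_T\|^2$. Here $T$ runs over all bijective fillings of $\nu$ by the labels, and $v_T$ is the corresponding tensor product.

Consider a filling of $\lambda$ whose last row contains the set $S$ and whose remaining part is $T$. Put
$$a=\sqrt{c_\mu}\,Q_\mu P_\mu v_T,\qquad b=b_S .$$
For fixed $S$, the average of $\|a\|^2$ is $d_\mu(A[S^c])$.

Let $r$ be the number of rows of $\mu$. Let $Y_i$ be the sum of the transpositions of the $i$-th box of the last row with the $r$ boxes above it. On tensors antisymmetric in those $r$ boxes, the antisymmetrizer of the whole column is $(1-Y_i)/(r+1)$. Since $c_\lambda=q!\,(r+1)^qc_\mu$, we conclude that $d_\lambda(A)$ is the average of
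$$\Bigl\langle a\otimes b,\ \prod_{i=1}^q(1-Y_i)\,a\otimes b\Bigr\rangle.\tag{7.3}$$

Take as old slots the boxes in the first $p$ columns of $\mu$. Then $a$ belongs to $V=(\Lambda^rE)^{\otimes p}\otimes W$. Here $W$ accounts for the other columns and is regarded as a multiplicity space, with the trivial action. All weights of $V$ have coordinates at most $p$.

The tensor $a$ is invariant under permutations of the first $p$ columns. Indeed, these permutations belong to the row group and commute with $Q_\mu$. Also, $\langle a\otimes b,s_K\,a\otimes b\rangle=0$ if $K$ contains two boxes of one column, because $a$ is antisymmetric in those boxes while $b$ is symmetric. Expanding the product and averaging over the columns, we find that (7.3) equals
$$\sum_{k=0}^q(-1)^k\frac{[q]_k}{[p]_k}\sum_{|K|=k}\langle a\otimes b,s_K\,a\otimes b\rangle=\frac{(-1)^q}{[p]_q}\,\langle R_V(-p)\rangle_{a,b}.\tag{7.4}$$
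The equality in (7.4) is Lemma 7.1.

By Proposition 5.1 with $t=p$ and $N=\min(q,\operatorname{rk}A)$, this quantity is at most $\|a\|^2\|b\|^2$. Averaging completes the proof. $\square$

**(7.5) Corollary.** *If $\lambda_{i-1}-\lambda_i\ge\min(\lambda_i,\operatorname{rk}A)-2$ for every pair of consecutive rows, then*
$$d_\lambda(A)\le H_\lambda(A)\le\operatorname{per}A .$$

*Proof.* Remove the rows one at a time by Theorem 7.2. The second inequality follows from Lieb's. $\square$

**(7.6) Remark.** Proposition 5.1 fails for $p=q=t=4$ and $N=3$, even if $b$ is a product of linear forms. Identify symmetric tensors with quartic forms, and take
$$a=x^4+y^4+z^4-x^2y^2-y^2z^2-z^2x^2,\qquad b=\prod_{\pm,\pm}(x\pm y\pm z).$$
After normalization, let $w_k$ be the expectation of an exchange of $k$ slots.

The squared norms of $a$ and $b$ are proportional to $84$ and $120$, and their inner product to $96$. Invariance under signed permutations then gives $w_1=1/3$, $w_4=32/35$ and $w_3=w_4/3$.

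The maps $f\mapsto f(\partial)a$ and $f\mapsto f(\partial)b$ on quadratic forms have common eigenvectors. Their eigenvalues are $(8,14,14,-4,-4,-4)$ and $(4,16,16,-8,-8,-8)$, so $w_2=272/945$. The quantity (7.4) is therefore
$$1-4w_1+6w_2-4w_3+w_4=\frac{49}{45}>1 .$$

This example does not contradict (a). It shows that a proof of the central case must use more than we have used here, such as the factorization of both tensors or the averaging over $S$.

## References

The bibliographic details of the items published before 2026 are given from memory.

1. W. Barrett and C. R. Johnson, *Majorization monotonicity of symmetrized Fischer products*, Linear and Multilinear Algebra 34 (1993).
2. J. Borcea and P. Brändén, *Applications of stable polynomials to mixed determinants: Johnson's conjectures, unimodality, and symmetrized Fischer products*, Duke Math. J. 143 (2008).
3. X. Dong and T. Wu, *Two open problems on monomial immanants and normalized immanants*, arXiv:2612.21372.
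4. P. E. Frenkel, *Remarks on the α-permanent*, Math. Res. Lett. 17 (2010).
5. S. Geller and E. Knill, *Measuring multiparticle indistinguishability with the generalized bunching probability*, preprint, 2025.
6. G. James, *Immanants*, Linear and Multilinear Algebra 32 (1992).
7. P. P. Kulish, N. Yu. Reshetikhin and E. K. Sklyanin, *Yang–Baxter equation and representation theory I*, Lett. Math. Phys. 5 (1981).
8. Y. Li, *Lieb's permanental dominance conjecture for ordinary immanants through order fifteen*, arXiv:2609.13412.
9. E. H. Lieb, *Proofs of some conjectures on permanents*, J. Math. Mech. 16 (1966).
10. M. Marcus, *The permanent analogue of the Hadamard determinant theorem*, Bull. Amer. Math. Soc. 69 (1963).
11. A. W. Marshall and I. Olkin, *Inequalities: Theory of Majorization and Its Applications*, Academic Press, 1979.
12. A. Molev, *Yangians and Classical Lie Algebras*, Amer. Math. Soc., 2007.
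13. T. H. Pate, *Row appending maps, Ψ-functions, and immanant inequalities for Hermitian positive semi-definite matrices*, Proc. London Math. Soc. 76 (1998).
14. M. Skandera and D. Soskin, *Barrett–Johnson inequalities for totally nonnegative matrices*, preprint, 2022.
15. S. Sra, *Lieb's permanental dominance conjecture for ordinary immanants*, arXiv:2612.21528.
16. E. Thoma, *Die unzerlegbaren, positiv-definiten Klassenfunktionen der abzählbar unendlichen, symmetrischen Gruppe*, Math. Z. 85 (1964).
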